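\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\up}{{\uparrow}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mincut}{\operatorname{mincut}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cD}{\mathcal{D}}

\title{Mincost Flow with Side Constraints in Almost-Linear Time\\ via Dynamic Harmonic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a mincost flow problem with $m$ arcs in which $k$ of the arcs are tied together by $k$ arbitrary linear constraints. We solve it to inverse polynomial accuracy in time $m^{1+o(1)}+\Ot(k^3)$. The same bound holds when the network is coupled through $k$ terminals to any convex function, which is queried $\Ot(k)$ times. The standard method solves one flow problem per cutting plane and costs $\Ot(km+k^3)$. Our bound is almost linear for all $k\le m^{1/3}$. The algorithm has three parts:
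\begin{enumerate}
\item A cutting plane method whose iterates never increase a smoothed objective, so that a single potential pays for all work on the network.
\item A data structure that moves all $k$ terminals along a prescribed line in $m^{o(1)}$ time per step, using harmonic extensions on a dynamic tree cut sparsifier.
\item A black-box reduction from detecting the arcs disturbed by these moves to dynamic min-ratio cuts.
\end{enumerate}
\end{abstract}

\section{Introduction}

The minimum cost flow (mincost flow) problem asks for the cheapest way to route given demands within given arc capacities. Networks often arise as the large, structured part of a bigger optimization problem. A few arcs may share a budget, be forced to carry equal flow, or be used by several commodities, and a few vertices may be linked by a process that is not a network at all. Such \emph{side constraints} destroy total unimodularity, and methods for handling them go back to the early days of linear programming \cite{DW60,Ben62,CS77,AMO93}.

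Mincost flow itself is now well understood. Dynamic vertex sparsifiers broke the $m^{3/2}$ barrier on sparse graphs \cite{GLP21,BGJ22}. An almost-linear time algorithm followed \cite{CKL22}, and a recent preprint gives near-linear time \cite{NL26}. These algorithms move along cycles or cuts, and such moves do not preserve side constraints. The standard remedy is to treat the $k$ coupled quantities by a cutting plane method \cite{Vai96,LSW15,JLSW20} and to solve a flow problem for each of its $\Ot(k)$ queries. This takes time $\Ot(km+k^3)$. Some dependence on $k$ is to be expected, since two commodities sharing all arcs already encode general linear programs \cite{DKZ22}. The question is whether $k$ must \emph{multiply} the size of the network.

We show that it need not. Below, $B$ is the arc-vertex incidence matrix of a directed graph $G=(V,E)$ with $m$ arcs, and $k$, $U$ and $1/\epsilon$ are at most $m^{O(1)}$.

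\begin{theorem}\label{thm:main}
Consider a feasible program
\[
\OPT=\min\bigl\{\ip cf+\ip qx \;:\; B^\top f+Mx=d,\ \ Nx=d',\ \ 0\le f\le u,\ \ x\in X\bigr\},
\]
where $M\in\R^{V\times k}$ has at most $k$ nonzero rows, $N\in\R^{k\times k}$, and $X\subseteq[-U,U]^k$ is a compact convex set given by a linear optimization oracle. Suppose that $u\ge1$ and all entries are at most $U$ in absolute value. There is an algorithm that whp.\ finds $0\le f\le u$ and $x\in X$ of cost at most $\OPT+\epsilon$ that violate the equations by at most $\epsilon$ in $\ell_1$ norm. In expectation it takes time $m^{1+o(1)}+\Ot(k^3)$ and makes $\Ot(k)$ oracle calls.
\end{theorem}

We derive this from a statement about vertex potentials. The dual objective of mincost flow is
\[
H(y)=\sum_{e\in E}u_e\bigl((By)_e-c_e\bigr)^+-\ip dy .
\]

\begin{theorem}\label{thm:dual}
Let $K\subseteq V$ be a set of at most $k$ terminals and $K'$ a set of at most $k$ further coordinates. Let $\Psi$ be a convex function on $Z=[-R,R]^{K\cup K'}$, given by an oracle that returns polynomially bounded subgradients, where $1/2\le R\le m^{O(1)}$. Within the bounds of Theorem~\ref{thm:main} we can whp.\ minimize
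\[
\Theta(y,z)=H(y)+\Psi(z)\qquad\text{over } y\in[-R,R]^V,\ z\in Z,\ y_K=z_K
\]
to additive error $\epsilon$. The algorithm also returns a convex combination $\bar\Psi$ of the linearizations of $\Psi$ at queried points such that the minimum of $H+\bar\Psi$ over the same domain is at least $\Theta(y,z)-\epsilon$.
\end{theorem}

Reading the network takes $\Omega(m)$ time, and $\Omega(k)$ oracle calls are needed even when there is no network \cite{NY83}. So both the work on the network and the number of oracle calls are almost optimal. The improvement over $\Ot(km+k^3)$ is polynomial whenever $m^{\Omega(1)}\le k\le m^{1/2-\Omega(1)}$. At $k=m^{1/3}$ the exponent drops from $4/3$ to $1+o(1)$.

\begin{corollary}\label{cor:apps}
For polynomially bounded data, the following hold whp.\ and in expected time.
\begin{enumerate}
\item Mincost flow with $k$ linear equations or inequalities among the flows on $k$ arcs is solvable, in the sense of Theorem~\ref{thm:main}, in time $m^{1+o(1)}+\Ot(k^3)$.
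\item Mincost flow with $j$ commodities, each with its own capacities, and joint capacities on $k$ arcs is solvable in the same sense in time $(jm)^{1+o(1)}+\Ot(j^3k^3)$.
\item For integer data, the sum of a directed cut function on $V$, a modular function, and an arbitrary submodular function of $k$ of the vertices can be minimized exactly in time $m^{1+o(1)}+\Ot(k^3)$ with $\Ot(k^2)$ evaluations.
\end{enumerate}
\end{corollary}

These results enlarge the class of problems solvable in almost-linear time. They do not speed up plain maxflow, and they do not cover side constraints that involve all $m$ arcs.

\subsection{Key Algorithmic Pieces}

\paragraph{Monotone cutting planes.} We do not solve the network problem at the query points of the cutting plane method. We move towards each query point for as long as a smoothed objective decreases. Where the descent stops, we obtain an approximate subgradient that cuts off the query point. Since the objective never increases, one potential bounds the work of all $\Ot(k)$ queries together.

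\paragraph{Moving many terminals at once.} Along a line, all terminals must move in exact proportion, and the other vertices must follow cheaply in a norm that keeps changing. We let them follow by harmonic extension on a dynamic tree cut sparsifier of small depth. In a hierarchical basis this extension can be maintained and applied in time independent of $k$.

\paragraph{Detection by a shadow potential.} Our moves are implicit, so we must find the arcs whose gradients have become stale. We make a min-ratio cut data structure imitate our moves and use its reports.

\subsection{Related Work}

\paragraph{Dynamic data structures for flows.} Harmonic extensions from a terminal set are the main tool in the maxflow algorithm of van den Brand, Gao, Jambulapati, Lee, Liu, Peng and Sidford \cite{BGJ22}, where they are taken in the graph and analyzed in $\ell_2$. We take them in a tree and analyze them in $\ell_1$. That electrical routing is competitive in $\ell_1$ when its paths are short is known \cite{KM11}. The $\ell_1$ interior point method is due to \cite{CKL22}. Its dual form, and both graph data structures that we use, are from \cite{BCK24}, which builds on the expander hierarchy \cite{GRST21}. Li \cite{Li26} uses the min-ratio cut structure as a black box to minimize a different potential, with weights similar to ours.

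\paragraph{Decomposition methods.} Combining line searches with the center of a localization set appears in \cite{BL16}. We recover a primal solution as in the accuracy certificates of \cite{NOR10}. Charging the parts of a composite objective separately is the theme of gradient sliding \cite{Lan16} at low accuracy, and of \cite{DJL22} for oracle calls at high accuracy. The reduction of \cite{AKM21} from decomposable submodular minimization to maxflow is aimed at summands of small support. We know of no earlier bound of the form $m^{1+o(1)}+\poly(k)$ for the problems above.

\subsection{General Notation}

We count arithmetic operations on real numbers. The notation $\Ot(\cdot)$ hides powers of $\log m$, and whp.\ means with probability $1-m^{-C}$ for any desired constant $C$. We write $a^+=\max(a,0)$, and $\one_v$ for a unit vector. For an arc $e$ from $v$ to $v'$ we have $(By)_e=y_{v'}-y_v$, and we call $\tau_e=(By)_e-c_e$ the \emph{tension} of $e$. We assume $|V|=O(m)$.

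\subsection{Organization}

Section~\ref{sec:overview} is an overview, and Section~\ref{sec:prelim} states the results that we import. Section~\ref{sec:tree} develops harmonic extensions on a dynamic tree, and Section~\ref{sec:line} turns them into a line search data structure. Section~\ref{sec:outer} gives the outer loop. Section~\ref{sec:final} proves the results stated above.

\section{Overview}\label{sec:overview}

\subsection{Overview of the Outer Loop}

We replace $H$ by a smoothing $H_\mu$ that is within $\Ot(m\mu)$ of it, and halve $\mu$ in stages. A stage starts within $\Ot(m\mu)$ of the optimum. It can therefore afford $m^{1+o(1)}$ steps, provided that each gains $\mu/m^{o(1)}$.

Finding a good step in the presence of $\Psi$ is a $k$-dimensional problem, which we cannot afford to solve at every step. So we fix one direction $\Delta$ for the terminals and allow two kinds of step: those that keep all terminals fixed, and those that move them along $\Delta$. When neither kind makes progress, there is a flow certifying that nothing much better lies further along the line. If $\Delta$ points at the current cutting plane query, this certificate is a valid cut. Hence $\Ot(k)$ directions suffice per stage, and each can be given $\Ot(k^2)$ time.

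\subsection{Overview of the Line Search}

The cost of changing $y$ by $s$ is $\sum_ew_e|(Bs)_e|$, where $w_e$ is roughly the inverse of the absolute tension of $e$. A tree cut sparsifier approximates this norm. The cheapest extension of $\Delta$ to the tree may change in $k$ places after a single weight update, so we cannot store it explicitly. The harmonic extension, however, obeys a recursion whose coefficients at a node depend only on the subtree of that node. An update changes only the coefficients on a few paths to the root. The same recursion supplies the steps that fix the terminals, and its transpose supplies the certificate.

We still have to notice when a weight must be recomputed. One random downward path per step tells us which \emph{tree} edges have moved. A second potential, held by a min-ratio cut data structure, is pulled along with ours on the tree edges. It then follows ours on every arc as well, and that data structure reports the arcs on which it has moved.

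\section{Preliminaries}\label{sec:prelim}

\paragraph{Anchoring.} Add a root $r$ to $V$ and to $K$, with $y_r=z_r=d_r=0$ throughout. Join $r$ to every other vertex by arcs in both directions, of cost $R$ and capacity $(m+1)U+1$. From now on $m$ and $H$ include these arcs. They contribute nothing to $H$ on $[-R,R]^V$. The original $H$ is $(m+1)U$-Lipschitz in each coordinate, so if $y^\circ$ is $y$ clipped to $[-R,R]^V$, then
\begin{equation}\label{eq:clip}
H(y)\ge H(y^\circ)+\|y-y^\circ\|_1 .
\end{equation}
We may therefore drop the box constraint on $y$. Define
\[
F(z)=\min\{H(y):y_K=z_K\},\qquad \Theta^*=\min_{z\in Z}\,F(z)+\Psi(z).
\]

\paragraph{Smoothing.} For $\mu>0$ let
\[
H_\mu(y)=\sum_e\phi_e(\tau_e)-\ip dy,\qquad \phi_e(\tau)=u_e\tau^+-\mu\log\Bigl(1+\frac{u_e|\tau|}{2\mu}\Bigr),
\]
and $\Theta_\mu=H_\mu+\Psi$. Dividing $u$, $d$ and $\Psi$ by $\mu$ reduces to the case $\mu=1$. In that case put $\rho_e(\tau)=2/u_e+|\tau|$. Then $\phi_e'=1/\rho_e$ for $\tau\le0$, $\phi_e'=u_e-1/\rho_e$ for $\tau\ge0$, and $\phi_e''=1/\rho_e^2$.

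\begin{lemma}\label{lem:smooth}
Let $\mu=1$, $w=1/\rho_e(\bar\tau)$ and $w|\tau-\bar\tau|\le\eta\le1/4$. Then $|\phi_e'(\tau)-\phi_e'(\bar\tau)|\le2\eta w$. Every $f$ with $|f-\phi_e'(\bar\tau)|\le w/2$ lies in $[0,u_e]$ and satisfies $u_e\tau^+-f\tau\le3$.
\end{lemma}
\begin{proof}
Between $\bar\tau$ and $\tau$ we have $w\rho_e\in[1-\eta,1+\eta]$. So $\phi_e''\le2w^2$ there, which gives the first claim. Since $\phi_e'(\bar\tau)\in[w,u_e-w]$, we get $f\in[0,u_e]$. Also $|f-\phi_e'(\tau)|\le w$. The quantity $u_e\tau^+-f\tau$ equals $f|\tau|$ for $\tau\le0$ and $(u_e-f)\tau$ for $\tau\ge0$. In both cases it is at most $(1/\rho_e(\tau)+w)|\tau|\le2+\eta$.
\end{proof}

\paragraph{Imported results.} In the next two theorems all weights lie in $[m^{-O(1)},m^{O(1)}]$. The first is the fully dynamic tree cut sparsifier of \cite{BCK24}. Its tree is assembled from expander hierarchies and has small hop diameter.

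\begin{theorem}[\cite{BCK24}]\label{thm:tree}
There are $\gamma,h=m^{o(1)}$ with the following property. Let an undirected graph on $V$ with $O(m)$ edges and weights $w$ undergo $O(m)$ edge insertions and deletions. A deterministic algorithm with total time $O(\gamma m)$ explicitly maintains a capacitated tree $T$ of hop diameter at most $h$, whose nodes include $V$, such that for all disjoint $A,A'\subseteq V$,
\[
\mincut_w(A,A')\le\mincut_T(A,A')\le\gamma\,\mincut_w(A,A').
\]
\end{theorem}

Our graph is connected, so we may clamp the capacities of $T$ to a polynomial range without affecting these inequalities. We root $T$ at $r$. A node $b\ne r$ has a parent $b\up$, and ``edge $b$'' is the edge joining them, of capacity $C_b$. For a vector $s$ on the nodes let $\|s\|_T=\sum_{b\neq r}C_b|s_b-s_{b\up}|$. We use two consequences of the theorem.
\begin{itemize}
\item[(T1)] The arcs with exactly one endpoint in the subtree of $b$ have total weight at most $C_b$. Summing along tree paths gives $\sum_ew_e|(Bs)_e|\le\|s\|_T$.
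\item[(T2)] A demand supported on $V$ that can be routed in $T$ with congestion $\lambda$ can be routed in the undirected graph with congestion $\gamma\lambda$. Indeed, its total on any $A\subseteq V$ is at most $\lambda\mincut_T(A,V\setminus A)\le\gamma\lambda\,w(\partial A)$ in absolute value, and the maxflow-mincut theorem applies.
\end{itemize}

\begin{theorem}[{\cite[Definition 5.2, Theorem 5.4]{BCK24}}, in the form stated in \cite{Li26}]\label{thm:ratio}
There is a deterministic data structure for a weighted undirected graph on $m^{1+o(1)}$ vertices, a polynomially bounded vertex gradient $\tilde g$ with sum zero, a potential $\tilde y$, and a threshold $\delta>0$. It supports edge insertions and deletions, transfers of gradient between two vertices, and queries to entries of $\tilde y$. For some $\alpha=m^{o(1)}$ it maintains numbers $g^*\le0<u^*$ and an implicit vertex set $Y$ such that
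\[
\tilde g(Y)=g^*,\qquad \operatorname{weight}(\partial Y)\le u^*,\qquad \frac{g^*}{u^*}\le\frac1\alpha\min_{Y'}\frac{\tilde g(Y')}{\operatorname{weight}(\partial Y')}.
\]
For $0<\vartheta\le1/u^*$, the operation $\textsc{Toggle}(\vartheta)$ adds $\vartheta$ to $\tilde y$ on $Y$. It returns a set containing every edge whose weight times $\tilde y$-difference has changed by at least $\delta$ since the edge was inserted or last returned. Each operation takes amortized time $m^{o(1)}$, and $m^{o(1)}/\delta$ edges are returned per toggle on average.
\end{theorem}

\begin{theorem}[Cutting plane method \cite{LSW15}]\label{thm:cut}
Let $Z$ be a box of radius $R$ in dimension $O(k)$, and let $r_0\ge m^{-O(1)}$. There is an algorithm that queries points $\hat z_i\in Z$ and receives nonzero vectors $\zeta_i$. After $\Ot(k)$ queries and $\Ot(k^3)$ time in expectation, it ensures that $\{z\in Z:\ip{\zeta_i}{z-\hat z_i}\le0\text{ for all }i\}$ contains no ball of radius $r_0$.
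\end{theorem}

The method ends with a thin polytope formed from the returned halfspaces and the box. This guarantee concerns only those halfspaces, so the answers may depend on earlier queries.

\section{Harmonic Extensions on a Dynamic Tree}\label{sec:tree}

Fix the tree $T$, a direction $\Delta\in\R^K$ with $\Delta_r=0$, and a vector $g\in\R^V$, extended by zero to the other nodes. We view the capacities as conductances. Define from the leaves upwards
\[
A_b=\sum_{c:\,c\up=b}\sigma_c,\qquad D_b=C_b+A_b,\qquad
\theta_b=\begin{cases}0&b\in K,\\ C_b/D_b&b\notin K,\end{cases}\qquad
\sigma_b=(1-\theta_b)C_b .
\]
The root needs only $\theta_r=0$. Here $\sigma_b$ is the effective conductance from $b\up$ through edge $b$ to the terminals. Note that $\sigma_b\le C_b$, and that $\sigma_b=\theta_bA_b\le A_b$ for $b\notin K$.

The \emph{descent} from $b$ repeatedly moves from the current node $a$ to a child $c$ with probability $\sigma_c/A_a$, and stops at the first terminal. It is empty if $b\in K$ or $A_b=0$. Let $\nu_b$ be the distribution of the terminal where it stops, with $\nu_b=0$ if $b\notin K$ and $A_b=0$. Extend $\Delta$ to all nodes by $\Delta_b=\ip{\nu_b}{\Delta}$. For $b\notin K$ this is the $\sigma$-weighted mean over the children of $b$.

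Let $\pi^b$ be the vector that is $1$ at $b$, satisfies $\pi^b_c=\theta_c\pi^b_{c\up}$ strictly below $b$, and vanishes elsewhere. Put
\[
\Gamma_b=\ip g{\pi^b}=g_b+\sum_{c:\,c\up=b}\theta_c\Gamma_c,\qquad \chi=\sum_b(1-\theta_b)\Delta_b\,\pi^b .
\]
Then $\chi_b=\theta_b\chi_{b\up}+(1-\theta_b)\Delta_b$, so $\chi$ agrees with $\Delta$ on $K$. It is the harmonic extension of $\Delta$. For $b\notin K$, the vector $\pi^b$ vanishes on $K$. Finally, let
\[
S=\ip g\chi=\sum_b(1-\theta_b)\Delta_b\Gamma_b,\qquad Q=\sum_{b\ne r}\sigma_b|\Delta_{b\up}-\Delta_b| .
\]

\subsection{Cost of a Move}

We give $\pi^b$ the \emph{price} $D_b$ when $b\notin K$, and we give $\chi$ the price $Q$. A \emph{route} for $\pi^b$ is edge $b$ followed by a descent from $b$. A route for $\chi$ is obtained by choosing $b$ with probability $\sigma_b|\Delta_{b\up}-\Delta_b|/Q$ and then doing the same. If $Q=0$ the route is empty.

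\begin{lemma}\label{lem:route}
Let $s$ be $\chi$ or some $\pi^b$ with $b\notin K$. For each edge $c$, the quantity $C_c|s_c-s_{c\up}|$ is at most the price of $s$ times the probability that its route contains $c$. In particular $\|s\|_T$ is at most $h$ times the price.
\end{lemma}
\begin{proof}
For $s=\pi^b$, edge $b$ contributes $C_b\le D_b$. An edge $c$ below $b$ contributes $\sigma_c\pi^b_{c\up}$. For a non-terminal $a$ strictly below $b$ we have $\sigma_a\pi^b_{a\up}=A_a\pi^b_a$, so the amount entering $a$ is split among its children in proportion to $\sigma$. Nothing passes below a terminal. Thus edge $c$ contributes exactly $A_b$ times the probability that the descent from $b$ uses $c$.

For $s=\chi$ let $J_c=C_c(\chi_{c\up}-\chi_c)=\sigma_c(\chi_{c\up}-\Delta_c)$, and write $a=c\up$. If $a\in K$ then $\chi_a=\Delta_a$. If $a\notin K$ and $A_a>0$ then $\chi_a-\Delta_a=\theta_a(\chi_{a\up}-\Delta_a)=J_a/A_a$. If $A_a=0$ then $\sigma_c=J_c=0$. Hence
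\[
J_c=\sigma_c(\Delta_a-\Delta_c)+\frac{\sigma_c}{A_a}J_a ,
\]
where the last term is present only if $a\notin K$ and $A_a>0$. So $J$ is obtained by injecting $\sigma_b(\Delta_{b\up}-\Delta_b)$ on each edge $b$ and spreading it by the descent from $b$. The triangle inequality gives the claim. The last statement holds because a route has at most $h$ edges.
\end{proof}

\subsection{Certificates}

Set $\kappa=1/(10\gamma h)$. Let $\varsigma_b$ be the sign of $\Delta_b-\Delta_{b\up}$, and define a vector on the terminals by
\begin{equation}\label{eq:p}
p=\sum_b(1-\theta_b)\Gamma_b\,\nu_b+\kappa\sum_{b\ne r}\varsigma_b\sigma_b(\nu_b-\nu_{b\up}).
\end{equation}

\begin{lemma}\label{lem:cert}
We have $\ip p\Delta=S+\kappa Q$. If $|\Gamma_b|\le\kappa D_b$ for all $b\notin K$, then there is $f'\in\R^E$ with $B^\top f'=g-p$ and $|f'_e|\le w_e/2$ for all $e$.
\end{lemma}
\begin{proof}
The first claim follows from $\ip{\nu_b}\Delta=\Delta_b$. The recursion for $\Gamma$ gives
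\[
g-p=\sum_{b\notin K}\theta_b\Gamma_b(\one_b-\one_{b\up})+\sum_{b\notin K}(1-\theta_b)\Gamma_b(\one_b-\nu_b)-\kappa\sum_{b\ne r}\varsigma_b\sigma_b(\nu_b-\nu_{b\up}).
\]
The descent from $a\notin K$ uses an edge $c$ with probability at most $\sigma_c/A_a$. This follows by induction along the path, using $\sigma_{a'}\le A_{a'}$ at the non-terminals $a'$ in between. So routing at most $\kappa A_a$ units between $\one_a$ and $\nu_a$ along the descent puts at most $\kappa\sigma_c$ on edge $c$. For $a\in K$ there is nothing to route.

The first sum puts at most $\kappa C_c$ on edge $c$. In the second sum $|(1-\theta_b)\Gamma_b|\le\kappa A_b$, so it puts at most $h\kappa\sigma_c$ on edge $c$. In the third sum write
\[
\nu_b-\nu_{b\up}=(\nu_b-\one_b)+(\one_b-\one_{b\up})+(\one_{b\up}-\nu_{b\up}).
\]
For $a\notin K$, the first and third parts each send at most $\kappa A_a$ along the descent from $a$. The three parts therefore contribute at most $h\kappa\sigma_c$, $\kappa\sigma_c$ and $h\kappa\sigma_c$. The total congestion is at most $(3h+2)\kappa\le1/(2\gamma)$, and (T2) finishes the proof.
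\end{proof}

\subsection{Maintenance}

Suppose that a batch of tree edges and some entries of $g$ change. The \emph{affected set} $P$ consists of $r$, the endpoints of the changed edges, the vertices where $g$ changed, and all their ancestors in the old tree. Its size is $O(h)$ times the number of changes. A node outside $P$ keeps its parent and its entire subtree, and hence all the quantities defined above.

\begin{lemma}\label{lem:maintain}
A vector $y$ on the nodes of $T$ can be maintained under the following operations.
\begin{itemize}
\item In time $\Ot(h)$: read an entry of $y$; add a multiple of $\chi$ or of some $\pi^b$ to $y$; sample a route; return $S$, $Q$ and a non-terminal maximizing $|\Gamma_b|/D_b$.
\item In time $\Ot(kh)$: change $\Delta$, or compute $p$.
\item In time $\Ot(|P|)$: change $T$ and $g$.
\end{itemize}
Changes to $\Delta$, $T$ and $g$ preserve $y$ on all surviving nodes.
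\end{lemma}
\begin{proof}
Store a scalar $t$ and numbers $\beta_b$ such that
\[
y_b=\theta_by_{b\up}+\beta_b+(1-\theta_b)\Delta_b\,t .
\]
An entry is read by walking down from the root. Adding a multiple of $\pi^b$ changes only $\beta_b$, and adding a multiple of $\chi$ changes only $t$.

Each node $a$ stores $\sum_{c\up=a}\theta_c\Gamma_c$. It also keeps its children with $\sigma_c>0$ in a balanced search tree, ordered by $\Delta_c$, with subtree sums of $\sigma_c$ and $\sigma_c\Delta_c$. In logarithmic time this yields $A_a$, $\Delta_a$ and $Q_a=\sum_{c\up=a}\sigma_c|\Delta_a-\Delta_c|$. It also lets us sample a child in proportion to $\sigma_c$ or to $\sigma_c|\Delta_a-\Delta_c|$. Globally we keep $S$, a sum tree for the $Q_a$, and a heap for the ratios $|\Gamma_b|/D_b$.

To change $T$ and $g$, first read $y$ on $P$ from the top down, giving new nodes the value zero. The new tree restricted to $P$ is connected, so a search from $r$ finds the new parents. Recompute the stored quantities on $P$ from the bottom up, and reset $\beta$ on $P$ so that $y$ is unchanged.

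Only the $O(kh)$ nodes with a terminal in their subtree have $\theta_b\ne1$. Changing $\Delta$ and resetting $t$ affects only these nodes and is done in the same way. Only these nodes contribute to \eqref{eq:p}, which we evaluate by pushing the coefficients of the $\nu_b$ downwards in one pass.
\end{proof}

\section{Data Structure for Line Searches}\label{sec:line}

In this section $\mu=1$. A vector $p\in\R^K$ is a \emph{certificate at $y$} if
\begin{equation}\label{eq:certdef}
F(z)\ge H(y)-3m+\ip p{z_K-y_K}\qquad\text{for all }z .
\end{equation}

\begin{theorem}[Line search]\label{thm:line}
There is a data structure that maintains $y\in\R^V$ and a scalar $t$ under the following operations, which may be chosen adaptively.
\begin{itemize}
\item $\textsc{Initialize}(y)$, and $\textsc{Output}()$, which returns $y$. Each is called once.
\item $\textsc{SetDirection}(\Delta)$ fixes $\Delta\in\R^K$ with $\Delta_r=0$, and sets $t=0$.
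\item $\textsc{Advance}(\lambda,t^*)$, for $t^*\ge t$, raises $t$ to some $t'\le t^*$ and changes $y$ so that $y_K$ increases by $(t'-t)\Delta$. None of its steps increases $H_1(y)+\lambda t$. It returns a polynomially bounded certificate $p$ at the new $y$. If $t'<t^*$, then $\ip p\Delta\ge-\lambda$.
\end{itemize}
Suppose that $y$ stays polynomially bounded, that there are $L\le m^{O(1)}$ calls, and that the decreases of $H_1+\lambda t$ within the calls to \textsc{Advance} add up to at most $W\le m^{O(1)}$. Then whp.\ all outputs are correct and the total time is $(m+W+Lk)\,m^{o(1)}$.
\end{theorem}

We use the parameters
\[
\eta=\frac\kappa{4h},\qquad \eta_1=\frac\eta{128h},\qquad \eta_2=\frac{\eta_1}{16\alpha},\qquad \eta_3=\frac{\eta_2}{C\log m},
\]
where $C$ is a large constant. All of them are $m^{-o(1)}$. Each arc stores an earlier value $\bar\tau_e$ of its tension and has weight $w_e=1/\rho_e(\bar\tau_e)$. To \emph{refresh} an arc is to set $\bar\tau_e=\tau_e$. We keep the tree $T$ for the weights $w$, and we store $y$ by Lemma~\ref{lem:maintain} with $g=B^\top\phi'(\bar\tau)-d$. The \emph{drift} of $e$ is $w_e|\tau_e-\bar\tau_e|$. The invariant is:
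\begin{equation}\label{eq:inv}
\text{before every step, every arc has drift at most }\eta/2 .
\end{equation}

The operation $\textsc{Advance}(\lambda,t^*)$ repeatedly applies the first rule that fits.
\begin{enumerate}
\item If some $b\notin K$ has $|\Gamma_b|>\kappa D_b$, subtract $\operatorname{sign}(\Gamma_b)(\eta_3/D_b)\pi^b$ from $y$.
\item If $t<t^*$ and $S+\kappa Q<-\lambda$, let $\delta=\min(\eta_3/Q,\,t^*-t)$, add $\delta\chi$ to $y$, and add $\delta$ to $t$.
\item Otherwise return the vector $p$ of \eqref{eq:p}.
\end{enumerate}
Each use of rule 1 or 2 is a \emph{step}. After a step we sample a route for the vector used and call the procedure \textsc{Monitor} described next.

By Lemma~\ref{lem:route}, every step $s$ has $\|s\|_T\le h\eta_3$. Moreover, if the route contains edge $c$ with probability $P_c$, then
\begin{equation}\label{eq:tick}
C_c|s_c-s_{c\up}|\le\eta_3P_c .
\end{equation}

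\subsection{Detecting Stale Arcs}

Let $\cD$ be an instance of Theorem~\ref{thm:ratio} with threshold $\eta_2$. Its vertices are the nodes of $T$, together with a pool of isolated vertices for future nodes. It contains every arc $e$ with weight $w_e$, and every tree edge $b$ with a weight $\hat C_b$. We have $\hat C_b=C_b$ except during the flush below.

The \emph{lag} $\ell_b$ of a tree edge is $\hat C_b$ times the change in $(y-\tilde y)_b-(y-\tilde y)_{b\up}$ since the edge was installed. We store an earlier value $\bar\ell_b$, and to \emph{reread} the edge is to set $\bar\ell_b=\ell_b$. Let $\psi$ be the convex function with $\psi(0)=0$ whose derivative is $\ell/\eta_1$ clipped to $[-1,1]$. The gradient held by $\cD$ is
\[
\tilde g=-\sum_{b\ne r}\hat C_b\,\psi'(\bar\ell_b)\,(\one_b-\one_{b\up}).
\]
It approximates the gradient of $\Omega=\sum_b\psi(\ell_b)$ with respect to $\tilde y$.

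The subroutine \textsc{Chase} calls $\textsc{Toggle}(\eta_2/u^*)$ for as long as some $|\bar\ell_b|\ge\eta_1$. It rereads every returned tree edge and \emph{marks} every returned arc. The procedure \textsc{Monitor} does the following.
\begin{enumerate}
\item Reread the edges of the route, and run \textsc{Chase}.
\item \emph{Inspect} every marked arc: unmark it and compute its drift. It is \emph{due} if the drift is at least $\eta/8$. If no arc is due, stop.
\item Refresh the due arcs and pass their new weights to Theorem~\ref{thm:tree}. This determines the changes to $T$ and $g$, and the affected set $P$.
\item \emph{Flush.} With the old tree and old weights still in $\cD$, repeat the following $J=O(\log m)$ times. Double $\hat C_b$ for every old tree edge inside $P$, reread these edges, and run \textsc{Chase}.
\item Install the new $T$ and $g$ by Lemma~\ref{lem:maintain}. In $\cD$, replace the old tree edges inside $P$ by the new ones, with lag zero. Reinsert the refreshed arcs with their new weights.
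\end{enumerate}
After every $m$ refreshes we read $y$, refresh all arcs, and rebuild all structures with the same $\Delta$ and $t$. The time between two rebuilds is an \emph{epoch}.

\begin{lemma}\label{lem:monitor}
Whp.\ \textsc{Monitor} maintains \eqref{eq:inv}, and over $n_0\le m^{O(1)}$ steps it takes time $(m+n_0)m^{o(1)}$.
\end{lemma}
\begin{proof}
\emph{Stored lags.} Fix a tree edge $c$ and a starting step. Consider $\exp(\sum P_c)$, summed over the steps since the start, times the indicator that no route since the start has contained $c$. This is a supermartingale, because $(1-P_c)e^{P_c}\le1$. By \eqref{eq:tick}, the probability that steps move $\ell_c$ by a total of $\eta_2$ without a route containing $c$ is at most $e^{-\eta_2/\eta_3}=m^{-C}$. By a union bound we may assume that this never happens.

An edge that has not been returned by $\cD$ is within $\eta_2$ of its reference value in $\cD$. So toggles have moved its lag by at most $2\eta_2$ since it was last reread. Edges are reread whenever their weight is doubled, and no step occurs while a weight is doubled. Hence $|\ell_b-\bar\ell_b|\le3\eta_2$ before every toggle and at the end of every \textsc{Chase}.

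\emph{Progress of a toggle.} Suppose $|\bar\ell_b|\ge\eta_1$. The subtree of $b$ has gradient $\pm\hat C_b$, and by (T1) its boundary in $\cD$ has weight at most $2\hat C_b$. Taking this set or its complement shows that $g^*/u^*\le-1/(2\alpha)$. The toggle moves each lag by at most $\eta_2$, so during it $|\psi'(\ell_c)-\psi'(\bar\ell_c)|\le4\eta_2/\eta_1=1/(4\alpha)$ for every $c$. Therefore $\Omega$ changes by at most
\[
\frac{\eta_2}{u^*}\Bigl(g^*+\frac{u^*}{4\alpha}\Bigr)\le-\frac{\eta_2}{4\alpha}.
\]
So \textsc{Chase} terminates, and afterwards every $|\ell_b|\le2\eta_1$. This bound also holds after item 5 and after a rebuild. In particular it holds whenever an arc is inspected or inserted.

\emph{The invariant.} Arcs that are inspected in item 2 end with drift below $\eta/8$. Let $e$ be any other arc, and consider the time since it was last inspected or inserted. At the start of this period its drift was below $\eta/8$. It has not been returned since, so $w_e(B\tilde y)_e$ has changed by at most $2\eta_2$.

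To bound the change in $(B(y-\tilde y))_e$, subtract from it the signed sum of $\ell_b/\hat C_b$ over the tree path between the endpoints of $e$. The difference is constant except in item 5. There, an edge $b\notin P$ keeps its lag and its subtree, so its contribution is unchanged. The new edges inside $P$ have lag zero. The old ones have $|\ell_b|/\hat C_b\le2\eta_12^{-J}/C_b$.

The path has at most $2h$ edges, and each has $C_b\ge w_e$ by (T1). An epoch has at most $m$ executions of item 5. So $w_e(B(y-\tilde y))_e$ has changed by at most
\[
2\cdot2h\cdot2\eta_1+m\cdot2h\cdot2\eta_12^{-J}\le\eta/8 .
\]
The drift of $e$ is thus at most $\eta/8+2\eta_2+\eta/8\le\eta/2$. Items 3--5 do not change $y$ on $V$, so \eqref{eq:inv} holds before the next step.

\emph{Running time.} By (T1), a step adds at most $h\eta_3\le\eta/8$ to the total drift, and each refresh in item 3 removes at least $\eta/8$. So there are at most $n_0$ such refreshes and at most $1+n_0/m$ epochs. In each epoch Theorem~\ref{thm:tree} makes $O(\gamma m)$ changes, and the affected sets have total size $m^{1+o(1)}$.

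The potential $\Omega\ge0$ starts each epoch at zero. It rises by at most $h\eta_3$ per step and by at most $2\eta_1$ per doubling of an edge, and item 5 does not raise it. The number of toggles is therefore $(m+n_0)m^{o(1)}$. Each returns $m^{o(1)}$ edges on average, and each returned edge is processed in time $m^{o(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}

Rule 1 fixes $y_K$, and rule 2 adds $\delta\Delta$ to it. Consider a step $s$. Let its \emph{size} $\omega\le\eta_3$ be the absolute value of the multiplier times the price of the vector used. Lemma~\ref{lem:route} and (T1) give $\sum_ew_e|(Bs)_e|\le h\omega\le\eta/2$. By \eqref{eq:inv}, all drifts are at most $\eta$ during the step, so Lemma~\ref{lem:smooth} gives
\[
H_1(y+s)-H_1(y)\le\ip gs+2\eta h\omega=\ip gs+\kappa\omega/2 .
\]
In rule 1 we have $\ip gs\le-\kappa\omega$. In rule 2 we have $\ip gs+\lambda\delta=(S+\lambda)\delta\le-\kappa\omega$. In both cases $H_1+\lambda t$ falls by at least $\kappa\omega/2$. All steps have size $\eta_3$, except for at most one per call, which reaches $t^*$. There are thus at most $2W/(\kappa\eta_3)+L$ steps. Lemmas~\ref{lem:maintain} and~\ref{lem:monitor} give the running time.

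When rule 3 applies, rule 1 does not, so Lemma~\ref{lem:cert} provides $f'$. Put $f=\phi'(\bar\tau)-f'$. Then $B^\top f-d=p$, and $0\le f\le u$ by Lemma~\ref{lem:smooth}. In particular $p$ is polynomially bounded. For every $y'$,
\[
H(y')-\bigl(\ip p{y'_K}-\ip cf\bigr)=\sum_e\bigl(u_e(\tau_e')^+-f_e\tau_e'\bigr),
\]
where $\tau'$ is the tension of $y'$. The right side is always nonnegative. At $y'=y$ it is at most $3m$, by Lemma~\ref{lem:smooth}. This proves \eqref{eq:certdef}. If $t<t^*$, then rule 2 was not applicable, so $\ip p\Delta=S+\kappa Q\ge-\lambda$. \qed

\section{Cutting Plane Outer Loop}\label{sec:outer}

A \emph{state} is a pair $(y,z)$ with $z\in Z$ and $y_K=z_K$, where $y$ is held by Theorem~\ref{thm:line}. We regard a certificate as a vector in the space of $z$, with zeros on $K'$ and the fixed coordinate $r$ ignored.

\subsection{Answering One Query}

\begin{lemma}\label{lem:query}
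Given a state and a point $\hat z\in Z$, using $O(\log m)$ oracle calls and data structure operations, we can move to a new state $(y,z)$ and find a polynomially bounded vector $\zeta$ and a linearization $\Psi'$ of $\Psi$ at a queried point such that
\begin{equation}\label{eq:cut}
F(z')+\Psi'(z')\ge\Theta(y,z)-7m\mu+\ip\zeta{z'-\hat z}\qquad\text{for all }z'\in Z .
\end{equation}
Each step lowers $\Theta_\mu/\mu$ by at least as much as it lowers the quantity $H_1+\lambda t$ of Theorem~\ref{thm:line}.
\end{lemma}
\begin{proof}
Scale so that $\mu=1$. Let $z(t)$, for $t\in[0,1]$, run linearly from the current $z$ to $\hat z$. Call \textsc{SetDirection} with $\Delta=(\hat z-z(0))_K$. Let $\xi(t)$ be the subgradient returned at $z(t)$, and let $\lambda(t)=\ip{\xi(t)}{\hat z-z(0)}$.

We only make calls of the form $\textsc{Advance}(\lambda(t^*),t^*)$. By convexity, the slope of $\Psi(z(\cdot))$ on $[0,t^*]$ is at most $\lambda(t^*)$. This proves the last claim.

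The first call has $t^*=1$. If it reaches $t=1$ and returns $p$, then \eqref{eq:cut} holds with $\zeta=p+\xi(1)$, by \eqref{eq:certdef}. Otherwise set $t_+=1$ and save the certificate as $p_+$. Now repeat the following: make a call with $t^*=(t+t_+)/2$, and if it stops short of $t^*$, set $t_+=t^*$ and save its certificate as $p_+$. Each round at least halves $t_+-t$, and we always have $\ip{p_+}\Delta\ge-\lambda(t_+)$. After $O(\log m)$ rounds, the linearization $\Psi'$ at $z(t_+)$ satisfies $\Psi'(z(t))\ge\Psi(z(t))-1$.

Let $(y,z)$ be the final state and $p_0$ the last certificate returned, which is a certificate at $y$. Let $p$ be whichever of $p_0$ and $p_+$ has the larger inner product with $\Delta$. We claim that
\begin{equation}\label{eq:six}
F(z')\ge H(y)-6m+\ip p{z'-z}\qquad\text{for all }z' .
\end{equation}
This is clear if $p=p_0$. Otherwise, say that $p_+$ was returned at $\check y$, with parameter $\check t\le t$. The certificate $p_0$ gives
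\[
H(\check y)\ge F(z(\check t))\ge H(y)-3m-(t-\check t)\ip{p_0}\Delta .
\]
The certificate $p_+$ then gives
\[
F(z')\ge H(\check y)-3m+(t-\check t)\ip{p_+}\Delta+\ip{p_+}{z'-z}\ge H(y)-6m+\ip{p_+}{z'-z},
\]
because $\ip{p_+}\Delta\ge\ip{p_0}\Delta$. This proves \eqref{eq:six}.

Put $\zeta=p+\xi(t_+)$. Adding $\Psi'$ to \eqref{eq:six} yields $F(z')+\Psi'(z')\ge\Theta(y,z)-7m+\ip\zeta{z'-z}$. Finally, $\ip\zeta{\hat z-z}=(1-t)(\ip p\Delta+\lambda(t_+))\ge0$, which gives \eqref{eq:cut}.
\end{proof}

\subsection{One Stage}

\begin{lemma}\label{lem:stage}
There is $\Lambda=O(\log m)$ with the following property, for $\mu$ in a fixed polynomial range. Given a state with $y\in[-R,R]^V$ and $\Theta(y,z)\le\Theta^*+O(\Lambda m\mu)$, we can whp.\ find a new state with $y\in[-R,R]^V$ and a convex combination $\bar\Psi$ of linearizations of $\Psi$ such that
\[
\Theta^*\ge\min_{Z}\,(F+\bar\Psi)\ge\Theta(y,z)-(\Lambda+9)m\mu .
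\]
In expectation this takes time $m^{1+o(1)}+\Ot(k^3)$ and $\Ot(k)$ oracle calls.
\end{lemma}
\begin{proof}
Initialize Theorem~\ref{thm:line}. Run Theorem~\ref{thm:cut}, answering each query $\hat z_i$ with the vector $\zeta_i$ of Lemma~\ref{lem:query}. The state is carried over from one query to the next. If some $\zeta_i$ is zero, stop early.

\emph{Boundedness.} Normalize $\Psi(0)=0$. The initial state lies in the box, so its value is polynomially bounded, and $\Theta_\mu$ never increases. By \eqref{eq:clip}, $\Theta\ge\|y\|_\infty-\poly(m)$. Also $\Theta-\Theta_\mu\le\poly(m)\sqrt{1+\|y\|_\infty}$, since $\log(1+a)\le\sqrt a$. So $y$ stays polynomially bounded. Hence for a suitable $\Lambda=O(\log m)$, every state visited satisfies
\begin{equation}\label{eq:sandwich}
\Theta-\Lambda m\mu\le\Theta_\mu\le\Theta .
\end{equation}

\emph{Running time.} By \eqref{eq:sandwich} and the hypothesis, $\Theta_\mu$ falls by $O(\Lambda m\mu)$ in total. Theorem~\ref{thm:line} therefore applies with $W=O(\Lambda m)$ and $L=\Ot(k)$, and it takes time $(m+k^2)m^{o(1)}$. This is within the claimed bound, because $k^2m^{o(1)}\le k^3+m^{o(1)}$. The cutting plane method takes $\Ot(k^3)$.

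\emph{The lower bound.} Choose $r_0\le R$ so that $2r_0\|\zeta_i\|_1\le\mu$ for all possible answers. We claim that every $z'\in Z$ has $\max_i\ip{\zeta_i}{z'-\hat z_i}\ge-\mu$. This is clear after an early stop. Otherwise, take a ball of radius $r_0$ inside $Z$ whose points are all within $\ell_\infty$ distance $2r_0$ of $z'$. If the claim failed at $z'$, this ball would satisfy every cut, contradicting Theorem~\ref{thm:cut}.

By the minimax theorem, some convex combination of the functions $\ip{\zeta_i}{z'-\hat z_i}$ is at least $-\mu$ on all of $Z$. Finding the best one is a linear program with $\Ot(k)$ variables and constraints. An interior point method (for example \cite{CLS19}) gives, in time $\Ot(k^3)$, convex weights $\omega_i$ with $\sum_i\omega_i\ip{\zeta_i}{z'-\hat z_i}\ge-2\mu$ on $Z$.

Let $(y,z)$ be the final state. At every earlier state, $\Theta\ge\Theta_\mu\ge\Theta_\mu(y,z)$. Average \eqref{eq:cut} with the weights $\omega_i$, and let $\bar\Psi=\sum_i\omega_i\Psi_i'$. For all $z'\in Z$ we get
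\[
F(z')+\bar\Psi(z')\ge\Theta_\mu(y,z)-9m\mu\ge\Theta(y,z)-(\Lambda+9)m\mu .
\]
Since $\bar\Psi\le\Psi$, we also have $\Theta^*\ge\min_Z(F+\bar\Psi)$. Finally we output $y$ and clip it to $[-R,R]^V$. By \eqref{eq:clip} this does not increase $\Theta$.
\end{proof}

\section{Final Runtime Bound}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Start from $y=0$ and $z=0$, with a polynomially large $\mu\ge\Theta(0,0)-\Theta^*$. Apply Lemma~\ref{lem:stage}, halve $\mu$, and repeat. The conclusion of each stage is the hypothesis of the next. After $O(\log m)$ stages we have $(\Lambda+9)m\mu\le\epsilon$, and the last stage gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $H$ and $B$ refer to the original graph. Let $K$ index the nonzero rows of $M$, and let $K'$ index the rows of $N$. Put $R=(2(m+k)U^2+1)/\epsilon$, assuming $\epsilon\le1$, and define
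\[
\Psi_x(z)=\ip{(Mx)_K}{z_K}+\ip{Nx-d'}{z_{K'}}-\ip qx,\qquad \Psi(z)=\max_{x\in X}\Psi_x(z).
\]
One oracle call and $O(k^2)$ time give a maximizer $x$, and $\Psi_x$ is then a linearization of $\Psi$. Apply Theorem~\ref{thm:dual} with accuracy $\epsilon/2$. Since $\Psi_x$ is affine in $x$, we have $\bar\Psi=\Psi_{\bar x}$ for an explicit convex combination $\bar x\in X$ of the maximizers.

We have $H(y)=\max_{0\le f\le u}\ip{B^\top f-d}y-\ip cf$. Substituting an optimal pair $(f,x)$ shows that $\Theta\ge-\OPT$ everywhere. By the minimax theorem, the minimum of $H+\Psi_{\bar x}$ over the domain of Theorem~\ref{thm:dual} equals $-\min_{0\le f\le u}\Phi(f)$, where
\[
\Phi(f)=\ip cf+\ip q{\bar x}+R\|B^\top f+M\bar x-d\|_1+R\|N\bar x-d'\|_1 .
\]
Hence $\min\Phi\le\OPT+\epsilon/2$. Minimizing $\Phi$ is an ordinary mincost flow problem, in which a new vertex is joined to every vertex by arcs of cost $R$ in both directions. Round its data to a sufficiently fine inverse polynomial grid, with capacities rounded down, and solve it by \cite{CKL22}. This gives $f$ with $\Phi(f)\le\OPT+\epsilon$.

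The cost of $(f,\bar x)$ is at most $\Phi(f)\le\OPT+\epsilon$. Every cost, including $\OPT$, is at most $(m+k)U^2$ in absolute value. So the total violation is at most $(2(m+k)U^2+\epsilon)/R\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For the first part, remove the $k$ arcs from the graph and make their flows coordinates of $x$. Their incidence vectors form the columns of $M$, which has at most $2k$ nonzero rows. The side constraints, with slack variables, form $Nx=d'$, and $X$ is a box. The second part is the first applied to $j$ disjoint copies of the graph.

For the third part, let $H$ have zero costs, so that $H(\one_A)$ is the capacity entering $A$ plus a modular term. Take $R=1/2$, and let $\Psi(z)$ be the Lov\'asz extension of the submodular summand at $z+\frac12\one$. A subgradient costs $O(k)$ evaluations. Up to an additive constant, $\Theta$ is the Lov\'asz extension of the whole objective at $y+\frac12\one$. This is an average of the objective over the threshold sets of $y$, and its minimum is the discrete minimum. With $\epsilon=1/2$ and integer values, the best threshold set is therefore optimal. We find it by sorting $y$ and making $O(k)$ further evaluations.
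\end{proof}

{\small
\begin{thebibliography}{JLSW20}

\bibitem[AKM+21]{AKM21} K. Axiotis, A. Karczmarz, A. Mukherjee, P. Sankowski and A. Vladu. Decomposable submodular function minimization via maximum flow. ICML 2021.

\bibitem[AMO93]{AMO93} R. Ahuja, T. Magnanti and J. Orlin. \emph{Network Flows}. Prentice Hall, 1993.

\bibitem[BCK+24]{BCK24} J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, S. Meierhans, M. Probst Gutenberg and S. Sachdeva. Almost-linear time algorithms for decremental graphs: min-cost flow and more via duality. FOCS 2024. arXiv:2407.10830.

\bibitem[Ben62]{Ben62} J. F. Benders. Partitioning procedures for solving mixed-variables programming problems. \emph{Numerische Mathematik}, 1962.

\bibitem[BGJ+22]{BGJ22} J. van den Brand, Y. Gao, A. Jambulapati, Y. T. Lee, Y. P. Liu, R. Peng and A. Sidford. Faster maxflow via improved dynamic spectral vertex sparsifiers. STOC 2022.

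\bibitem[BL16]{BL16} S. Bubeck and Y. T. Lee. Black-box optimization with a politician. ICML 2016.

\bibitem[CKL+22]{CKL22} L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg and S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.

\bibitem[CLS19]{CLS19} M. B. Cohen, Y. T. Lee and Z. Song. Solving linear programs in the current matrix multiplication time. STOC 2019.

\bibitem[CS77]{CS77} S. Chen and R. Saigal. A primal algorithm for solving a capacitated network flow problem with additional linear constraints. \emph{Networks}, 1977.

\bibitem[DJL+22]{DJL22} S. Dong, H. Jiang, Y. T. Lee, S. Padmanabhan and G. Ye. Decomposable non-smooth convex optimization with nearly-linear gradient oracle complexity. NeurIPS 2022.

\bibitem[DKZ22]{DKZ22} M. Ding, R. Kyng and P. Zhang. Two-commodity flow is as hard as linear programming. ICALP 2022.

\bibitem[DW60]{DW60} G. Dantzig and P. Wolfe. Decomposition principle for linear programs. \emph{Operations Research}, 1960.

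\bibitem[GLP21]{GLP21} Y. Gao, Y. P. Liu and R. Peng. Fully dynamic electrical flows: sparse maxflow faster than Goldberg--Rao. FOCS 2021.

\bibitem[GRST21]{GRST21} G. Goranci, H. R\"acke, T. Saranurak and Z. Tan. The expander hierarchy and its applications to dynamic graph algorithms. SODA 2021.

\bibitem[JLSW20]{JLSW20} H. Jiang, Y. T. Lee, Z. Song and S. C. Wong. An improved cutting plane method for convex optimization, convex-concave games, and its applications. STOC 2020.

\bibitem[KM11]{KM11} J. Kelner and P. Maymounkov. Electric routing and concurrent flow cutting. \emph{Theoretical Computer Science}, 2011.

\bibitem[Lan16]{Lan16} G. Lan. Gradient sliding for composite optimization. \emph{Mathematical Programming}, 2016.

\bibitem[Li26]{Li26} J. Li. Balancing weights, directed sparsification, and augmenting paths. arXiv:2604.14633.

\bibitem[LSW15]{LSW15} Y. T. Lee, A. Sidford and S. C. Wong. A faster cutting plane method and its implications for combinatorial and convex optimization. FOCS 2015. arXiv:1508.04874.

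\bibitem[NL26]{NL26} Maximum flow and minimum-cost flow in near-linear time. arXiv:2612.21496.

\bibitem[NOR10]{NOR10} A. Nemirovski, S. Onn and U. Rothblum. Accuracy certificates for computational problems with convex structure. \emph{Mathematics of Operations Research}, 2010.

\bibitem[NY83]{NY83} A. Nemirovski and D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem[Vai96]{Vai96} P. M. Vaidya. A new algorithm for minimizing convex functions over convex sets. \emph{Mathematical Programming}, 1996.

\end{thebibliography}}

\end{document}
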